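# Three Prices Are Harder Than Two: Regret in Multilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intermediary repeatedly posts prices to $d$ buyers and sellers, trades if all accept, and observes only whether trade occurred. For $d\le2$, the optimal regret for profit maximization is $\tilde\Theta(T^{2/3})$. Castiglioni, Lunghi and Marchesi asked whether this rate is achievable for every fixed $d$. We show that it is not. Three agents already force regret $\tilde\Omega(T^{7/10})$, and the optimal exponent tends to $3/4$ exponentially fast in $d$. We also improve the best known upper bound, $\tilde O(T^{3/4})$, by a polynomial factor for every $d\ge3$, even for adversarial valuations.

## 1. Introduction

### The problem

In round $t=1,\dots,T$, a learner chooses $x_t\in[0,1]^d$, observes the bit $\mathbf 1[X_t\le x_t]$, and earns $g(x_t)\mathbf 1[X_t\le x_t]$. Vector inequalities are coordinatewise. The function $g$ is known. The hidden points $X_t\in[0,1]^d$ are either i.i.d. or fixed in advance by an adversary. The regret is
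$$R_T=\sup_x\ \mathbb E\sum_{t=1}^T\Big(g(x)\mathbf 1[X_t\le x]-g(x_t)\mathbf 1[X_t\le x_t]\Big).$$

Profit maximization in *multilateral trade*, with $B\ge1$ buyers and $d-B$ sellers, is the case
$$g(x)=B-\sum_i x_i .$$
A seller $i$ has value $X_i$ and is offered $x_i$. A buyer $i$ has value $1-X_i$ and is asked to pay $1-x_i$. Throughout, $d$ is a constant.

### Best previous results

- For $d=1$, the optimal regret is $\tilde\Theta(T^{2/3})$, by Kleinberg and Leighton [2].
- For $d=2$, Castiglioni, Lunghi and Marchesi obtained $\tilde O(T^{7/10})$ for Lipschitz $g$ [4] and $\tilde O(T^{2/3})$ for profit [5], both with i.i.d. values. Brüstle, Di Gregorio, Fusco and Leonardi [6] obtained $\tilde O(T^{2/3})$ for profit with adversarial values.
- For $d\ge3$, the best lower bound was the one-dimensional $\Omega(T^{2/3})$. The best upper bound was $\tilde O(T^{3/4})$ for i.i.d. values. It follows from the fact that $\tilde O(\varepsilon^{-3})$ samples suffice to find $\varepsilon$-optimal prices in every fixed dimension [3].
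- If each marginal has at most $K$ support points, Bacchiocchi et al. [7] prove the bounds $\tilde O(\sqrt{K^dT})$ and $\Omega(\min\{\sqrt{K^dT},T^{2/3}\})$. They leave the regime of large $K$ open.

The paper [5] asks whether $\tilde O(T^{2/3})$ regret is achievable "in markets with an arbitrary constant number of buyers and sellers". We answer this question negatively.

### New results

Put
$$\alpha(\theta)=\frac{3-\theta}{4-\theta}=\frac34-\frac{\theta}{4(4-\theta)}.$$

**Theorem 1 (lower bound).** Let $\theta_3=\theta_4=2/3$, and let $\theta_d=2^{-\lfloor (d-1)/4\rfloor}$ for $d\ge5$. Consider multilateral trade with $d\ge3$ agents and any number $1\le B\le d$ of buyers. For all large $T$ and every algorithm, there is an i.i.d. instance with
$$R_T=\tilde\Omega\big(T^{\alpha(\theta_d)}\big).$$

**Theorem 2 (upper bound).** Let $\lambda_2=1$, $\lambda_{j+1}=1+(j-1)\lambda_j$, and $\vartheta_d=2/(1+d\lambda_d)$. For every $d\ge2$ and every Lipschitz $g$ with $\max g\ge0$, some algorithm guarantees
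$$R_T=\tilde O\big(T^{\alpha(\vartheta_d)}\big)$$
on every sequence $X_1,\dots,X_T$, and hence on every i.i.d. instance.

Since $\lambda_d\le e\,(d-2)!$, the bounds on the regret exponent for profit are as follows.

| Agents | Previous range | New lower bound | New upper bound |
|---|---|---|---|
| 3 | $[2/3,\,3/4]$ | $7/10$ | $19/26\approx0.731$ |
| 4 | $[2/3,\,3/4]$ | $7/10$ | $61/82\approx0.744$ |
| 5 | $[2/3,\,3/4]$ | $5/7\approx0.714$ | $241/322\approx0.748$ |
| large $d$ | $[2/3,\,3/4]$ | $3/4-2^{-\Omega(d)}$ | $3/4-2^{-O(d\log d)}$ |

Together with [2, 5, 6], this shows that **the rate $\tilde O(T^{2/3})$ is achievable exactly when $d\le2$**. Moreover, $3/4$ is the smallest exponent valid in all dimensions, although it is optimal in none of them.

### Approach

The starting point is the adaptive grid of Lunghi, Castiglioni and Marchesi [1], designed for gains from trade. They split a dyadic cell only while it carries enough probability. Since the total probability is one, few cells are split.

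Our upper bound applies this principle locally, near the almost optimal prices.

Our lower bound uses it in reverse. An atom of mass $\varepsilon$ can be cancelled on every dyadic box that already has mass above $\varepsilon$. What remains is visible only in light boxes, and takes about $\varepsilon^{-3}$ samples to find. We make this remainder vanish at all unperturbed optimal prices, by pairing agents whose prices move in opposite directions. The learner must then either test the optimal prices one by one or pay to explore elsewhere.

### Notation

A *grid* is a product of finite chains. For a signed measure $\sigma$ on a grid, write $\sigma[x]=\sigma(\{z:z\le x\})$ for its CDF, $\sigma^-$ for its negative part, and $\|\sigma\|$ for its total variation norm. Inequalities between measures are pointwise. Note that $(\sigma\otimes\sigma')[x,x']=\sigma[x]\,\sigma'[x']$.

Write $\langle k\rangle=\{0,\dots,k-1\}$. When $k$ is a power of two, a dyadic interval of depth $i$ in $\langle k\rangle$ has $k2^{-i}$ elements.

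In Sections 2–4, $U\lesssim V$ means $U\le C(\log m)^C\,V$, where $m$ is a size parameter and $C$ depends only on $d$. In Section 5, $\log T$ replaces $\log m$. By Cauchy–Schwarz, a sum of $\lesssim1$ random variables with second moments $\lesssim V$ has second moment $\lesssim V$.

## 2. Hard families imply large regret

A *hard family* with parameters $(m,\kappa)$ consists of:

- a grid $G=\prod_iG_i\subset[0,1]^d$ with $0\in G_i$ for all $i$;
- polynomials $\gamma\ge0$ and $P$, of degree at most two, whose coefficients are $\lesssim1$ in absolute value;
- a nonnegative measure $\omega$ on $G$;
- a random signed measure $\sigma$ on $G$, taking finitely many values.

We require the following for all $w\in G$ and all realizations of $\sigma$.

- **(H1)** $|\omega[w]-P(w)|\lesssim\gamma(w)$.
- **(H2)** $\sigma^-\lesssim m\,\omega$ and $\|\sigma\|\lesssim1$.
- **(H3)** Some $w^*\in G$, depending on $\sigma$, has $\gamma(w^*)=0$ and $\sigma[w^*]=1$.
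- **(H4)** $\displaystyle \mathbb E\,\sigma[w]^2\lesssim\frac{\gamma(w)+1/m}{m\kappa}$.

Here $\gamma(w)$ will be the cost of playing $w$, $\sigma$ the perturbation, and $\omega$ the mass available for removal. Condition (H4) bounds information in terms of cost. A hard family extends to higher dimensions by taking $G_i=\{0\}$ in the new coordinates.

**Lemma 3.** Let $0<\theta<1$. Suppose hard families with $\kappa=m^{-\theta}$ exist for all $m$ in an increasing geometric sequence. Then every algorithm for multilateral trade has regret $\tilde\Omega(T^{\alpha(\theta)})$ on some i.i.d. instance.

*Proof.* **The instances.** Identify $w\in G$ with the point $w/(2d)$, both as an action and as a value. In these coordinates,
$$g(w)=B-\frac1{2d}\sum_iw_i\in[B-\tfrac12,\,B].$$
Put $v=(B-\frac12)/2$ and $H=v/g$, so that $H\in[\frac14,\frac12]$. For every $A\subseteq\{1,\dots,d\}$, the mixed derivative
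$$\partial_AH=v\,|A|!\,(2d)^{-|A|}g^{-|A|-1}$$
is bounded below by a positive constant on $[0,1]^d$.

Choose $\xi>0$, and then $\xi'>0$, with $1/\xi,1/\xi'\lesssim1$, so small that:

- $f=H-\xi\gamma-\xi'P$ satisfies $\partial_Af\ge0$ on $[0,1]^d$ for all $A$, including $A=\emptyset$;
- $\xi\gamma\le1/16$ and $\xi'|\omega[w]-P(w)|\le\xi\gamma(w)/2$ on $G$.

The restriction of $f$ to $G$ is the CDF of a nonnegative measure $\nu$. Indeed, the mass at $w$ is the mixed backward difference of $f$ in the coordinates $A=\{i:w_i>0\}$, which is an integral of $\partial_Af$. Let $\mu_0=\nu+\xi'\omega$. Then
$$H(w)-\tfrac32\xi\gamma(w)\ \le\ \mu_0[w]\ \le\ H(w)-\tfrac12\xi\gamma(w).\tag{1}$$

By (H2), there is $0<\varepsilon\le1/m$ with $1/\varepsilon\lesssim m$ such that always $\varepsilon\sigma^-\le\xi'\omega$ and $\varepsilon\|\sigma\|\le1/32$. Hence $\mu_\sigma=\mu_0+\varepsilon\sigma$ is nonnegative. The CDFs of $\mu_0$ and $\mu_\sigma$ take values in $[\frac18,\frac34]$. Complete each to a probability distribution by placing the remaining mass at the unscaled point $X=(1,\dots,1)$.

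We may assume that the learner plays in $G$. Any action other than $(1,\dots,1)$ can be rounded down to the grid, with the same feedback and no smaller profit. The action $(1,\dots,1)$ gives no information and earns $B-d\le0$, so it can be replaced by $0$.

**Information.** By (1) and (H3), the optimal expected profit under $\mu_0$ is $v$, and playing $w$ loses at least $\xi\gamma(w)/4$. So the regret $R^0$ under $\mu_0$ satisfies $\mathbb E_0\sum_t\gamma(w_t)\lesssim R^0$.

Let $\mathbb P_0$ and $\mathbb P_\sigma$ be the laws of the interaction. Bernoulli laws with means $p,q\in[\frac18,\frac34]$ have divergence at most $10(p-q)^2$. The chain rule and (H4) therefore give, on averaging over $\sigma$,
$$\mathbb E\,\mathrm{KL}(\mathbb P_0\|\mathbb P_\sigma)\le\Lambda\,\frac{R^0+T/m}{\kappa m^3},\qquad \Lambda=C(\log m)^C\ge1 .$$

Take the smallest $m$ in the sequence with $\kappa m^4\ge16\Lambda T$. Then $m=\tilde\Theta(T^{1/(4-\theta)})$, so $T/m=\tilde\Theta(T^{\alpha(\theta)})$. If $R^0\ge T/m$, we are done. Otherwise the average divergence is at most $1/8$. By Pinsker's and Jensen's inequalities, the average total variation distance is then at most $1/4$.

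**Regret under $\mu_\sigma$.** The point $w^*$ earns at least $v+\varepsilon/2$. Call $w$ *good* if $\sigma[w]\ge1/(4B)$. A point that is not good earns at most $v+\varepsilon/4$.

By (H4) and Markov's inequality, a fixed $w$ is good with probability $\lesssim m^{\theta-1}$, which is at most $1/4$ for large $T$. Averaged over $\sigma$, the expected fraction of good plays is thus at most $1/4$ under $\mathbb P_0$, and at most $1/2$ under $\mathbb P_\sigma$. Some $\mu_\sigma$ therefore has regret at least $\varepsilon T/8=\tilde\Omega(T/m)$. ∎

## 3. Three agents

Let $k$ be a power of two and let $a$ be uniform in $\langle k\rangle$. Let $U_i^a$ be the uniform probability measure on the depth-$i$ dyadic interval containing $a$. Set $U^a_{-1}=0$ and $D_i^a=U_i^a-U_{i-1}^a$. For every integer $x$,
$$\delta_a=\sum_{i=0}^{\log_2k}D_i^a,\qquad |D_i^a(\{x\})|\le \frac{2^i}k,\qquad \mathbb E\,D_i^a[x]^2\le2^{1-i}.\tag{2}$$
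For the last bound, note that $|D_i^a[x]|\le1$. For $i\ge1$, this CDF vanishes unless $x$ and $a$ lie in the same interval of depth $i-1$.

**Proposition 4.** Let $n\ge2$ be a power of two and $m=n^3$. There is a hard family in dimension three with $\kappa=n^{-2}=m^{-2/3}$.

*Proof.* Index the grid by $(x,y,z)\in\{0,\dots,m\}\times\{0,\dots,n\}^2$, with real coordinates $w=(x/m,\,y/n,\,z/n)$. Write $\bar z=n-1-z$ and set
$$\gamma=\Big(\frac{y-\bar z}{n}\Big)^2=\Big(w_2+w_3-1+\frac1n\Big)^2 .$$

Draw $a\in\langle m\rangle$ and $b\in\langle n\rangle$ independently and uniformly. Define the planar signed measure
$$\Phi=\sum_{2^{i+l}>m}D_i^a\otimes D_l^b=\delta_{(a,b)}-\sum_{2^{i+l}\le m}D_i^a\otimes D_l^b .$$
This is the remainder of a hyperbolic-cross approximation [10]. Let $\Psi$ be the sum of the translates of $\Phi$ by $(1,0)$ and by $(0,1)$. It is supported on $\{0,\dots,m\}\times\{0,\dots,n\}$. By (2) and independence:

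- **(a)** $\|\Psi\|\lesssim1$, and $\mathbb E\,\Psi[x,y]^2\lesssim1/m$ for all integers $x,y$.
- **(b)** $\Psi-\delta_{(a+1,b)}-\delta_{(a,b+1)}$ has absolute mass $\lesssim1/n$ at every point.

Let $\zeta=(\delta_a-\delta_{a+1})\otimes(\delta_b-\delta_{b+1})$. Its CDF is the indicator of the point $(a,b)$. Define $\sigma$ through its CDF:
$$\sigma[x,y,z]=\zeta[x,y]+\Psi[x,y]-\Psi[x,\bar z].\tag{3}$$

As a measure, $\sigma$ is the sum of three parts:

1. $\zeta+\Psi$, placed on the face $z=0$.
2. The image of $\Psi$ under $(x,j)\mapsto(x,0,n-j)$. Its CDF is $\Psi[x,n]-\Psi[x,\bar z]$.
3. Minus the first marginal of $\Psi$, placed on the axis $y=z=0$. Its CDF is $-\Psi[x,n]$.

By (b), the two negative atoms of $\zeta$ cancel, and parts 1 and 2 have negative mass $\lesssim1/n$ at each point. By (a), part 3 has absolute mass $\lesssim1$ at each point.

Let $\omega$ be the sum of three measures: mass $1/(mn)$ at each point of the face $z=0$, the same on the face $y=0$, and mass $1/m$ at each point of the axis. Then (H2) holds. Also
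$$\omega[x,y,z]=\frac{x+1}m\Big(1+\frac{y+1}n+\frac{z+1}n\Big)$$
is a quadratic polynomial in $w$ with bounded coefficients, which gives (H1).

If $y=\bar z$, then (3) reduces to $\mathbf 1[x=a,\,y=b]$. This gives (H3). It also gives (H4) at such points, since the second moment is at most $1/(mn)=1/(m^2\kappa)$. If $y\ne\bar z$, then $\gamma\ge\kappa$, and (H4) follows from (a). ∎

By Lemma 3, this proves Theorem 1 for $d=3$ and $d=4$.

## 4. Many agents

We show that adding four agents replaces $\kappa$ by $\sqrt\kappa$. To iterate this step, we must track where a perturbation removes mass.

### 4.1 Systems and amplification

A *system* consists of a grid, a deterministic measure $\omega\ge0$, and $\lesssim1$ random measures $u_\tau\ge0$, called *envelopes*. Each envelope has a deterministic *weight* $M_\tau\ge1$ and satisfies
$$\|u_\tau\|\lesssim1,\qquad u_\tau\lesssim M_\tau\,\omega .$$
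A *piece* of type $\tau$ is a random signed measure $\varphi$ with
$$|\varphi|\lesssim u_\tau,\qquad \mathbb E\,\varphi[w]^2\lesssim1/M_\tau\quad\text{for all }w.$$
Its weight is $M(\varphi)=M_\tau$. As part of the definition of a system, **every envelope must be a sum of $\lesssim1$ pieces**, possibly of different types.

The product of two independent systems is a system. It has measure $\omega\otimes\omega'$, envelopes $u_\tau\otimes u'_{\tau'}$, and weights $M_\tau M'_{\tau'}$. Indeed, by independence, a tensor product of pieces is a piece.

Call a random signed measure $\sigma$ *admissible* for a system if
$$\|\sigma\|\lesssim1,\qquad \sigma^-\lesssim\sum_{\tau:\,M_\tau\le m}u_\tau,\qquad \mathbb E\,\sigma[w]^2\lesssim\frac1m\quad\text{for all }w .$$
Admissibility implies (H2).

**Lemma 5 (four-agent block).** Let $2\le n\le m$ be a power of two. There is a system on a grid $Y\subset[0,1]^4$ containing $0$, with measure $\omega_Y$, and a quadratic polynomial $\gamma_Y\ge0$ with coefficients $\lesssim1$, such that:

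1. The zeros of $\gamma_Y$ in $Y$ form an antichain $A$ of size $n^2$, and $\gamma_Y\ge n^{-2}$ on $Y\setminus A$.
2. For some number $0\le c\lesssim1$, we have $|\omega_Y[y]-c|\lesssim\gamma_Y(y)$ on $Y$.
3. Some envelope of weight one dominates $\delta_0$.
4. On the probability space of the system, there are a uniformly distributed point $b\in A$ and $\lesssim1$ pieces $\psi_q$, each with CDF zero on $A$, such that $\sum_q\psi_q\ge\delta_b-\delta_0$.

We prove this lemma in Section 4.2.

**Lemma 6 (amplification).** Let $\sigma$ be admissible for a system. Then the product with an independent block has an admissible measure $\sigma'$ such that
$$\sigma'[w,y]=\sigma[w]\,\mathbf 1[y=b]\qquad\text{for all }w\text{ and all }y\in A.\tag{4}$$

*Proof.* Choose a deterministic $K\lesssim1$ such that $N=K\sum_{M_\tau\le m}u_\tau$ satisfies $\sigma+N\ge0$. Write $N=\sum_p\varphi_p$ as a sum of $\lesssim1$ pieces. Define
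$$\sigma'=\sigma\otimes\delta_b+\sum_{M(\varphi_p)M(\psi_q)>m}\varphi_p\otimes\psi_q .$$

Identity (4) holds because $A$ is an antichain and each $\psi_q$ has CDF zero on $A$. There are $\lesssim1$ summands. Each has norm $\lesssim1$ and a CDF with second moment $\lesssim1/m$.

It remains to bound the negative part. We have
$$\sigma'=(\sigma+N)\otimes\delta_b+N\otimes\Big(\sum_q\psi_q-\delta_b+\delta_0\Big)-N\otimes\delta_0-\sum_{M(\varphi_p)M(\psi_q)\le m}\varphi_p\otimes\psi_q .$$
The first two terms are nonnegative. The last two are, in absolute value, $\lesssim$ the sum of the product envelopes of weight at most $m$. For $N\otimes\delta_0$, this uses property 3. ∎

**Proof of Theorem 1 for $d\ge5$.** Let $J=\lfloor(d-1)/4\rfloor$ and let $m$ be a power of $2^{2^{J+1}}$. Put $\kappa_i=m^{-2^{-i}}$ for $0\le i\le J$ and $n_i=\kappa_i^{-1/2}$ for $1\le i\le J$. Then
$$n_i^{-2}=\kappa_i=n_i^2\kappa_{i-1}.$$

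Start on $\{0,\dots,m\}$, scaled into $[0,1]$, with $\omega$ of mass $1/m$ at each point. Let $a$ be uniform in $\langle m\rangle$. For $0\le l\le\log_2m$, let $u_l$ be $U_l^a+U_{l-1}^a$ plus its translate by one, with weight $2^l$. By (2), this is a system: the $D_l^a$ and their translates are the required pieces.

The measure $\sigma_0=\delta_a-\delta_{a+1}$ is admissible. It satisfies (H3) and (H4) with $\gamma=0$ and $\kappa=\kappa_0=1/m$.

Apply Lemma 6 with blocks of parameters $n_1,\dots,n_J$. At step $i$, add the block's polynomial $\gamma_{Y_i}$ to $\gamma$. Admissibility gives (H2), and (4) preserves (H3). After step $i$, (H4) holds with $\kappa_i$:

- If $y\in A$, then by (4) and independence the second moment is divided by $n_i^2=\kappa_i/\kappa_{i-1}$.
- If $y\notin A$, then $\gamma\ge\kappa_i$, and the second moment is $\lesssim1/m$.

Since $J$ is constant, all hidden factors remain polylogarithmic.

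The final measure $\omega$ has CDF $(w_1+1/m)\prod_i\omega_{Y_i}[y^i]$. By property 2, every factor is $\lesssim1$, and the product differs from $P=(w_1+1/m)\prod_ic_i$ by $\lesssim\gamma$. This is (H1). Lemma 3, with $\theta=2^{-J}$, completes the proof. ∎

### 4.2 Proof of Lemma 5

The block consists of two pairs of agents. We first describe one pair.

**Coordinates.** Let $n=2^h$. For $(y,z)\in\{0,\dots,n\}^2$, put $\bar z=n-1-z$ and
$$e_l=2^{-l}\big(\lfloor 2^ly/n\rfloor-\lfloor 2^l\bar z/n\rfloor\big),\qquad e=\sum_{l=0}^he_l .$$
Each $e_l$ is zero or has the sign of $y-\bar z$. Hence $|e_l|\le|e|$. Also $e_h=(y-\bar z)/n$.

The function $s(y)=\sum_{l=0}^h2^{-l}\lfloor2^ly/n\rfloor$ increases strictly from $s(0)=0$ to $s(n)=h+1$. On each axis, place index $y$ at the real position $s(y)/(h+1)$. Since $\lfloor2^l\bar z/n\rfloor=2^l-1-\lfloor2^lz/n\rfloor$, we have
$$e=s(y)+s(z)-\sum_{l=0}^h(1-2^{-l}).$$
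So $e$ is affine in the real coordinates, with coefficients $\lesssim1$.

**Corners.** To a dyadic interval $I=[\alpha,\beta]\subseteq\langle n\rangle$, attach a lower and an upper corner:
$$\mathrm{lo}(I)=(\alpha,\,n-1-\beta),\qquad \mathrm{hi}(I)=(\beta+1,\,n-\alpha).$$
Then
$$\begin{aligned}\mathrm{lo}(I)\le(y,z)&\iff y\ge\alpha\ \text{ and }\ \bar z\le\beta,\\ \mathrm{hi}(I)\le(y,z)&\iff y>\beta\ \text{ and }\ \bar z<\alpha.\end{aligned}\tag{5}$$
When $y=\bar z$, the first condition says $y\in I$, and the second never holds.

Draw $j$ uniformly from $\langle n\rangle$. Let $I_0\supset\dots\supset I_h=\{j\}$ be the dyadic intervals containing it. Let $\mathcal I_0=\{I_0\}$. For $l\ge1$, let $\mathcal I_l$ consist of $I_{l-1}$ and its two halves. Put
$$p_l=\sum_{I\in\mathcal I_l}\delta_{\mathrm{lo}(I)},\qquad q_l=\sum_{I\in\mathcal I_l}\delta_{\mathrm{hi}(I)} .$$

We need two facts.

**(F1)** *If $c,\tilde c$ are corners of intervals in $\mathcal I_l$, then $\mathbb E\,(\delta_c-\delta_{\tilde c})[y,z]^2\le4\cdot2^{-l}$.*

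This is trivial for $l=0$. For $l\ge1$, suppose neither $y$ nor $\bar z$ lies in $I_{l-1}$. By (5), either all these corners lie below $(y,z)$ or none does, so the CDF is zero. The excluded event has probability at most $2\cdot2^{1-l}$.

**(F2)** *Both $\mathbb E\,p_l[y,z]$ and $\mathbb E\,q_l[y,z]$ are at most $4(2^{-l}+|e_l|)$. If $e_l=0$, the first depends only on $l$ and the second is zero.*

By (5), at each of the depths $l$ and $l-1$, at most $1+2^l|e_l|$ corners of each kind lie below $(y,z)$. If $e_l=0$, then at each depth exactly one lower corner and no upper corner does. For $l\ge1$, each interval of these depths belongs to $\mathcal I_l$ with probability $2^{1-l}$. For $l=0$, only $I_0$ occurs.

**The block.** Take two independent copies of this construction, and mark the second with primes. Set
$$\gamma_Y=e^2+e'^2,\qquad A=\{y=\bar z,\ y'=\bar z'\},\qquad b=(\mathrm{lo}(I_h),\mathrm{lo}(I'_h)).$$
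Property 1 follows from $|e|\ge|y-\bar z|/n$, and $b$ is uniform in $A$.

For $0\le l,l'\le h$, define an envelope of weight $2^{l+l'}$ by
$$u_{l,l'}=\big(q_l+\mathbf 1[l\ge l']\,p_l\big)\otimes\big(q'_{l'}+\mathbf 1[l'\ge l]\,p'_{l'}\big),$$
and let $\omega_Y=\sum_{l,l'}\mathbb E\,u_{l,l'}$.

Each envelope has norm at most $36$. It is determined by $(I_l,I'_{l'})$, which is uniform over $2^{l+l'}$ values. Hence $u_{l,l'}\le2^{l+l'}\omega_Y$. Since $\mathrm{lo}(I_0)=(0,0)$, we have $u_{0,0}\ge\delta_0$, which is property 3.

**Envelopes are sums of pieces.** Let $(c,c')$ be an atom of $u_{l,l'}$. Set $c_i=\mathrm{hi}(I_i)$ for $i<l$ and $c_l=c$. Put $f_0=\delta_{c_0}$ and $f_i=\delta_{c_i}-\delta_{c_{i-1}}$ for $1\le i\le l$. Define $f'_{i'}$ from $c'$ in the same way. Then
$$\delta_{(c,c')}=\sum_{i\le l,\ i'\le l'}f_i\otimes f'_{i'}.\tag{6}$$

The measure $f_i$ is supported on corners of intervals in $\mathcal I_i$. If it involves a lower corner, that corner is $c$, and then $i=l\ge l'\ge i'$. The symmetric statement holds for $f'_{i'}$. Therefore $|f_i\otimes f'_{i'}|\le u_{i,i'}$. By (F1) and independence, $f_i\otimes f'_{i'}$ is a piece of type $(i,i')$. So we have a system.

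Call the atom $(c,c')$ *high* if $c$ or $c'$ is an upper corner. In that case, one factor of every piece in (6) involves only upper corners. By (5), **a high atom is a sum of pieces whose CDFs vanish on $A$**.

**Property 4.** For a dyadic square $R=I\times I'$, put
$$\chi_R=(\delta_{\mathrm{lo}(I)}-\delta_{\mathrm{hi}(I)})\otimes(\delta_{\mathrm{lo}(I')}-\delta_{\mathrm{hi}(I')}).$$
On $A$, its CDF is $\mathbf 1[(y,y')\in R]$. Let $R_l=I_l\times I'_l$. For $1\le l\le h$, define
$$\psi_l=\sum_{R\text{ a quarter of }R_{l-1}}\chi_R\ -\ \chi_{R_{l-1}} .$$
By (F1) and independence, this is a piece of type $(l,l)$. Its CDF vanishes on $A$.

The sum $\sum_l\psi_l$ telescopes to $\chi_{R_h}-\chi_{R_0}$ plus $3h$ further terms $\chi_R$. Each $\chi_R$ consists of a positive atom at $(\mathrm{lo}(I),\mathrm{lo}(I'))$ and three signed high atoms. That positive atom is $b$ for $R_h$ and $0$ for $R_0$. Hence
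$$\sum_l\psi_l\ \ge\ \delta_b-\delta_0-(\text{a sum of }O(h)\text{ high atoms}).$$
Adding the pieces (6) of these high atoms to the list gives property 4.

**Property 2.** By (F2) and independence, the CDF of $\mathbb E\,u_{l,l'}$ is constant on $A$. We compare this constant with its value at an arbitrary grid point. By symmetry, assume $l\ge l'$.

- If $l>l'$ and $e'_{l'}=0$, both values are zero.
- If $l=l'$ and $e_l=e'_{l'}=0$, the values are equal.
- Otherwise $\rho=|e_l|+|e'_{l'}|$ satisfies $\rho\ge2^{-l'}\ge2^{-l}$. By (F2), both values lie in $[0,64\rho^2]$, and $\rho^2\le2\gamma_Y$.

Summing over $(l,l')$ proves property 2. ∎

## 5. The upper bound

Write $\vartheta=\vartheta_d$. Rescale $g$ so that $|g|\le1/2$ and $g$ is $1$-Lipschitz for the $\ell_1$ norm. Let $G=\{0,1/T,\dots,1\}^d$.

Since $\max g\ge0$, it suffices to compete with points $x$ such that $g(x)\ge0$. Rounding such a point up to $G$ loses at most $d/T$ per round. Rounding each $X_t$ up to $G$ changes no outcome on $G$. So we may assume that all actions and values lie in $G$.

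### 5.1 Splitting only heavy cells

Let $O_x(z)=\mathbf 1[z\le x]$. The indicator of a box in a $k$-dimensional grid is a signed sum of at most $2^k$ such orthant indicators.

Given a measure $\nu$, call a function $f$ *$(Q,\eta)$-bracketed* if there are functions $f_-\le f\le f_+$ such that:

- each of $f_\pm$ is a linear combination of $\{O_x:x\in Q\}$ with coefficients of $\ell_1$ norm $\lesssim1$;
- $\int(f_+-f_-)\,d\nu\lesssim\eta$.

This property is preserved by signed sums of boundedly many functions.

The next lemma uses the splitting principle of [1] in several dimensions. A related decomposition appears in [3].

**Lemma 7.** Let $\nu\ge0$ be a measure on a product of $k\le d$ chains, each with at most $T+1$ elements. For every $\eta>0$, there is a set $Q$ of size $\lesssim1+\|\nu\|/\eta$ such that every box indicator is $(Q,\eta)$-bracketed.

*Proof.* Put a balanced binary tree of intervals, of depth at most $L=\lceil\log_2(T+1)\rceil$, on each chain. We build a tree whose nodes are pairs of boxes $(Z,Z')$. At the root, both boxes are the whole grid. Coordinate $i$ is *open* if $Z_i=Z_i'$ and this interval has at least two elements.

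A node is an *exact leaf* if it has no open coordinate. Otherwise it is a *light leaf* if $\nu(Z)\le\eta$. In the remaining case, take the first open coordinate, with lower half $I'$ and upper half $I''$. Create three children by replacing $(Z_i,Z_i')$ with $(I',I')$, $(I'',I'')$ and $(I',I'')$.

The discarded pair $(I'',I')$ contains no $(z,x)$ with $z\le x$. So the leaf sets $Z\times Z'$ are disjoint and cover all such pairs. In an exact leaf, every pair satisfies $z\le x$. Therefore
$$\sum_{\text{exact leaves}:\ x\in Z'}\mathbf 1_Z\ \le\ O_x\ \le\sum_{\text{all leaves}:\ x\in Z'}\mathbf 1_Z .\tag{7}$$

In each coordinate, a node has either two equal intervals or two sibling intervals. Hence a fixed point lies in $Z$ for at most $L_0=(2L+1)^k$ nodes, and likewise for $Z'$. Each sum in (7) thus has at most $L_0$ terms, and their $\nu$-integrals differ by at most $L_0\eta$.

Every internal node has $\nu(Z)>\eta$, so there are at most $L_0\|\nu\|/\eta$ of them. Let $Q$ consist of the at most $2^k$ points needed to express $\mathbf 1_Z$, for each leaf. Then every orthant, and hence every box, is bracketed. ∎

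### 5.2 Brackets that use only nearby points

For a probability measure $\mu$ on $G$, define
$$\rho_i(s)=s+\mu(z_i\le s),\qquad \rho(x,x')=\max_i|\rho_i(x_i)-\rho_i(x_i')|.$$
The mean reward $g(x)\mu[x]$ is $d$-Lipschitz for $\rho$. This follows because $|\mu[x]-\mu[x']|$ is at most the sum of the differences of the marginal CDFs.

**Lemma 8.** Let $\emptyset\ne S\subseteq G$ and $0<\delta\le1$. There is $Q\subseteq G$ with
$$\sum_{x\in Q}\big(\delta+\rho(x,S)\big)\lesssim\delta^{\vartheta-1}\tag{8}$$
such that every $O_a$ with $a\in S$ has a bracket over $Q$ with $\int(f_+-f_-)\,d\mu\le\delta/8$.

*Proof.* We repeatedly replace a point by a representative in $S$ and then treat the difference. Estimating differences from reference points was used for $d=2$ in [4].

**Scales.** Let $\kappa=\delta^\vartheta$. For $2\le j\le d$, let $r_j$ be the power of two in $(\kappa^{\lambda_j}/2,\ \kappa^{\lambda_j}]$. A *$j$-interval* in coordinate $i$ is a nonempty level set of $\lfloor\rho_i/r_j\rfloor$. There are $O(1/r_j)$ of them, each of $\rho_i$-diameter at most $r_j$. The $(j+1)$-intervals refine the $j$-intervals.

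Since $\lambda_{i+1}\ge2\lambda_i$, for $1\le j<d$ we have $(d-j)\lambda_{j+1}\le\lambda_d\le1/\vartheta$. Hence
$$r_{j+1}^{-(d-j)}=O(1/\delta),\qquad \delta=O(r_{j+1}).\tag{9}$$

Let $Y$ be a set of $j\ge2$ coordinates. A *$Y$-cell* is a product of $j$-intervals in the coordinates of $Y$ and $(j+1)$-intervals in the others. In each $Y$-cell meeting $S$, fix a representative from $S$. For $a\in S$, let $a^Y$ be the representative of its $Y$-cell.

**Decomposition.** Fix $a\in S$. For $1\le|Y|=j<d$, a *$Y$-term* is a function
$$\pm\prod_{i\in Y}\mathbf 1[z_i\le y_i]\ \prod_{i\notin Y}\mathbf 1[u_i<z_i\le v_i],\tag{10}$$
where each $y_i,u_i,v_i$ lies in the $(j+1)$-interval of $a_i$. For $|Y|=d$, the only term is $O_a$.

Given a $Y$-term with $j\ge2$, replace the thresholds $y_i$ by $a_i^Y$, one at a time. Call the resulting function *final*. The replacement in coordinate $i$ changes the function by a $(Y\setminus\{i\})$-term, because all thresholds involved lie in the $j$-intervals of $a$. Recurse on these differences, and declare terms with $j=1$ final. This writes $O_a$ as a sum of $O(d!)$ final functions.

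**Final functions with $j=d$.** These are orthants at representatives. Put all these representatives in $Q$. They lie in $S$, so their contribution to (8) is
$$O(\delta r_d^{-d})=O(\delta\kappa^{1-2/\vartheta})=O(\kappa/\delta).$$

**Final functions with $j<d$.** Fix $Y$ and a product $C$ of $(j+1)$-intervals in the other coordinates. Let $\mathcal Y$ be the set of vectors $y=(y_i)_{i\in Y}$ occurring in final functions for $Y$, over all $a\in S$ with $a_{Y^c}\in C$.

Every point of $\mathcal Y\times C$ is within $\rho$-distance $r_{j+1}$ of $S$. For $j\ge2$, it is that close to some $a^Y$. For $j=1$, it is that close to some $a$.

The set $\mathcal Y$ is a union of $O(\kappa/r_{j+1})$ chains. For $j=1$, it is a single chain, and $r_2\le\kappa$. For $j\ge2$, it has at most one point in each product of $j$-intervals. Partition the array of these products into diagonals with direction $(1,\dots,1)$. Points along a diagonal increase strictly in every coordinate. The number of diagonals is $O(r_j^{1-j})=O(\kappa/r_{j+1})$, by the recursion for $\lambda_{j+1}$.

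Fix one chain $y^1<\dots<y^s$. Let $C^\circ=\prod_{i\notin Y}(C_i\setminus\{\min C_i\})$. If $C^\circ$ is empty, the corresponding final functions are zero. Otherwise consider the map
$$z\longmapsto\big(\min\{k:z_Y\le y^k\},\ z_{Y^c}\big)$$
from $\{z:z_Y\le y^s,\ z_{Y^c}\in C^\circ\}$ to the grid $\{1,\dots,s\}\times C^\circ$.

Apply Lemma 7 to the image of $\mu$ under this map. Pull the brackets back and extend them by zero. Each final function on this chain has the form (10), so it is, up to sign, the pullback of a box indicator. An orthant pulls back to
$$\mathbf 1[z_Y\le y^k]\prod_{i\notin Y}\mathbf 1[\min C_i<z_i\le x_i],$$
which is a signed sum of $2^{d-j}$ orthants at points of $\mathcal Y\times C$.

So $\lesssim1+\mu(z_{Y^c}\in C)/\eta$ points of $\mathcal Y\times C$ suffice for this chain. Add them to $Q$. Sum over all chains and all $C$, and use (9). The contribution to (8) is
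$$\lesssim\ r_{j+1}\cdot\frac{\kappa}{r_{j+1}}\Big(r_{j+1}^{-(d-j)}+\frac1\eta\Big)\ \lesssim\ \kappa\Big(\frac1\delta+\frac1\eta\Big).$$

Every $O_a$ with $a\in S$ is now $(Q,\eta)$-bracketed. Choose $\eta$ with $\delta/\eta\lesssim1$, small enough that the total gap is at most $\delta/8$. Since $\kappa/\delta=\delta^{\vartheta-1}$, this proves (8). ∎

### 5.3 Proof of Theorem 2

We use the information-theoretic method of Russo and Van Roy [8] with minimax duality, as in Bubeck et al. [9]. An information-based minimax argument is also used for $d=2$ in [6].

There are finitely many value sequences in $G^T$ and finitely many deterministic policies. By the minimax theorem, it suffices to bound the expected regret under an arbitrary known prior on sequences. Let $a^*\in G$ be the best action in hindsight, with ties broken by a fixed rule. Let $\varepsilon\le1$ be a power of two of order $T^{-1/(4-\vartheta)}$.

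**One round.** Condition on the history before round $t$. Let $\mu$ be the conditional law of $X_t$, and let $\mu_a$ be its law given also $a^*=a$. Put
$$D_a(x)=\mu_a[x]-\mu[x],\qquad v=\max_{x\in G}g(x)\mu[x],\qquad \Delta(x)=v-g(x)\mu[x]\in[0,1].$$

For each $\delta\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots,1\}$, apply Lemma 8 to $S_\delta=\{x:\Delta(x)\le\delta\}$, obtaining $Q_\delta$. Since $\Delta(x)\le\delta+d\,\rho(x,S_\delta)$,
$$\sum_{x\in Q_\delta}\big(\delta+\Delta(x)\big)\lesssim\delta^{\vartheta-1}.\tag{11}$$
Let $\Lambda\lesssim1$ bound the coefficient norms of all brackets, and define
$$w(x)=\sum_\delta\frac{2\Lambda^2}{\delta}\,\mathbf 1[x\in Q_\delta].$$

Fix $a$ of positive posterior probability. Let $\delta$ be the smallest scale with $\delta\ge\Delta(a)$, so that $\delta\le\varepsilon+2\Delta(a)$. Integrating the bracket of $O_a$ against both $\mu_a$ and $\mu$, and then using AM–GM, gives
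$$|D_a(a)|\le\frac\delta8+\Lambda\max_{x\in Q_\delta}|D_a(x)|\le\frac\delta4+\sum_xw(x)D_a(x)^2 .$$
Consequently,
$$g(a)\mu_a[a]-v=g(a)D_a(a)-\Delta(a)\le\varepsilon+\sum_xw(x)D_a(x)^2.\tag{12}$$

By (11), $\sum_xw(x)\lesssim\varepsilon^{\vartheta-3}$ and $\sum_xw(x)\Delta(x)\lesssim\varepsilon^{\vartheta-2}$. Fix a deterministic upper bound $W$ on $\sum_xw(x)$ with $\varepsilon^{\vartheta-3}\le W\lesssim\varepsilon^{\vartheta-3}$.

The learner plays each $x$ with probability $w(x)/W$. With the remaining probability, it plays a point with $\Delta=0$. Then $\mathbb E\,\Delta(x_t)\lesssim\varepsilon$.

**Summing over rounds.** Let $I_t$ be the mutual information, given the realized history, between $a^*$ and the action and feedback of round $t$. Given the history, $x_t$ is independent of $(a^*,X_t)$. Pinsker's inequality therefore gives
$$I_t\ge2\sum_x\frac{w(x)}W\,\mathbb E\,D_{a^*}(x)^2 .$$
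By (12), the conditional expected regret in round $t$ is $\lesssim\varepsilon+WI_t$. The chain rule gives $\sum_t\mathbb E\,I_t\le\log|G|$. The total regret is thus
$$\lesssim\ \varepsilon T+\varepsilon^{\vartheta-3}\ \lesssim\ T^{\alpha(\vartheta)}.\qquad∎$$

## 6. What remains open

We do not determine the exact exponent for any fixed $d\ge3$. For three agents, it lies in $[7/10,\,19/26]$. The algorithm of Theorem 2 comes from a minimax argument and is not claimed to be computationally efficient. Theorem 1 concerns one-bit feedback, the model in which the question was posed. Its proof does not cover a learner who sees each agent's decision separately.
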